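\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\title{Rigidity of $p$-harmonic polynomials \\ and loss of analyticity on singular sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def \div {\mathrm{div}}
\def \S {\mathscr{S}}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
We prove that for every $1<p<\infty$, $p\ne 2$, all $p$-harmonic polynomials in $\mathbb{R}^3$ are affine. This settles in dimension three a problem raised by J.~L. Lewis in 1980. It follows that a $p$-harmonic function of three variables is never real analytic at a point of its singular set $\S(u):=\{X : Du(X)=0\}$, unless it is constant near that point. In the degenerate range $p>2$, we show that a non-affine $p$-harmonic polynomial in $\mathbb{R}^n$ has degree at most $n-2$. With the known results in low degree, this settles the problem for $p>2$ and $n\le 6$. In all dimensions, and for all $p\neq 2$, we exclude every non-affine polynomial whose leading form defines a smooth complex projective hypersurface.
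\medskip

\noindent \textit{MSC2020:} 35J92, 35J70, 35B65, 35C11.
\medskip

\noindent \textbf{Keywords:} $p$-harmonic functions, singular set, polynomial solutions, analyticity.
\end{abstract}

\section{Introduction}

This paper concerns the smoothness, at critical points, of solutions to
\begin{equation}\label{plap}
 -\Delta_p u := -\div\left(|Du|^{p-2}Du\right)=0
\end{equation}
in a domain $\Omega\subset\mathbb{R}^n$, where $1<p<\infty$. Such functions are called $p$-harmonic. Our results also bear on the equation with a positive continuous coefficient,
\begin{equation}\label{var}
 -\div\left(\varsigma(X)|Du|^{p-2}Du\right)=0 .
\end{equation}

By the works of Ural'tseva \cite{U}, DiBenedetto \cite{DiB} and Lewis \cite{L83}, $p$-harmonic functions are locally of class $C^{1,\alpha}$. They are real analytic outside the singular set
$$
 \S(u):=\{X\in\Omega : Du(X)=0\},
$$
see \cite{L77}, so the regularity theory is decided on $\S(u)$. Teixeira \cite{Te} showed that, on this set, solutions to equations with Dini-type coefficients are almost as regular as solutions to the constant coefficient equation. This insight led to the proof of the $C^{p'}$ conjecture in the plane \cite{ATU}. It also puts the weight of the theory on the behavior of $p$-harmonic functions at their critical points. That behavior is well understood for $n=2$, by Iwaniec and Manfredi \cite{IM}. In higher dimensions critical points do occur, even isolated ones \cite{KS}, but much less is known about them.

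\medskip

A basic question is whether the singular set deserves its name. Can a nonconstant $p$-harmonic function, $p\ne2$, be real analytic at a critical point? The first nonconstant term of its Taylor series would be a homogeneous $p$-harmonic polynomial of degree $m\ge2$. Lewis \cite{L80} asked whether such polynomials exist, and proved that they do not when $n=2$ or $m=2$. Tkachev \cite{Tk} excluded $m=3$. Lewis and Vogel \cite{LV} excluded $m=4$, and also $m=5$ in three variables. Recently, Manfredi and Sobral \cite{MS} excluded all degrees in an explicit range of exponents which contains $p\ge n$. The planar theorem of Lewis is a key ingredient in the higher order estimates of Manfredi, Sobral, Teixeira and Urbano \cite{MSTU}.

\medskip

Our main theorem answers the question in $\mathbb{R}^3$, for all degrees and all $p\ne 2$: there are no such polynomials. Informally, a solution can be smooth at a critical point only by being flat there. We obtain the same answer for all $p>2$ when $n\le6$. For $p>2$ and larger $n$, only the degrees $5\le m\le n-2$ are left. We do not solve the problem in full. The remaining cases are listed in Section \ref{sec main}.

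\medskip

Let us explain the reasoning behind the main theorem. Let $P$ be a homogeneous $p$-harmonic polynomial of degree $m$. When $p\ne2$, the equation implies that the complex gradient flow of $P$ preserves the cone $\{DP\cdot DP=0\}\subset\mathbb{C}^3$. This cone meets the complex unit sphere in an algebraic curve. Along a suitable component of the curve, $P$ is the exponential of $im$ times the complex arc length. A nonconstant algebraic function must have a zero, so the curve has an infinitely long end along which $P$ tends to zero. We follow that end with an orthonormal frame. A blow-up argument shows that all the coefficients of $P$ in this frame tend to zero with $P$, for otherwise we would find a non-affine $p$-harmonic function of one variable. But the sum of the squares of the derivatives of order $m$ is the same in every orthonormal frame, and it is positive because $P$ is real.

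\medskip

Several tools are classical. Invariant algebraic hypersurfaces of polynomial vector fields go back to Darboux, and our blow-up is a Newton polygon argument. The last step is an elementary instance of the fact that real vectors are semistable under complexified rotations, compare \cite{KN}. The degree count in the proof of Theorem \ref{high}(ii) is a standard one in the Poincar\'e problem for smooth invariant hypersurfaces, see \cite{So,E}.

\medskip

Section \ref{sec prel} collects the known facts we use, and Section \ref{sec main} states the results. The degree bound for $p>2$ is proved in Section \ref{sec deg}. In Section \ref{sec null} we pass to complex variables. The proof of the main theorem is completed in Sections \ref{sec frame} and \ref{sec end}.

\section{Preliminaries and known tools}\label{sec prel}

Throughout the paper, $n\ge2$, $1<p<\infty$ and $p\ne2$. Solutions are continuous weak solutions in $W^{1,p}_{\rm loc}$, and $p$-harmonic polynomials have real coefficients. On $\mathbb{C}^n$ the dot denotes the \emph{bilinear} product $X\cdot Y=\sum X_jY_j$. For a polynomial $P$ we write
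$$
 Q:=DP\cdot DP,\qquad \zeta:=X\cdot X .
$$
If $P$ is $p$-harmonic, we can expand \eqref{plap} on the open set $\{DP\ne0\}$. This gives the polynomial identity
\begin{equation}\label{id}
 Q\,\Delta P+(p-2)\,(D^2P\,DP)\cdot DP=0,
\end{equation}
which therefore holds on all of $\mathbb{C}^n$. Since $DQ=2D^2P\,DP$, it can be written as
\begin{equation}\label{darboux}
 DP\cdot DQ=g\,Q,\qquad g:=-\frac{2\Delta P}{p-2}.
\end{equation}

\begin{theorem}[\cite{L80}, \cite{Tk}, \cite{LV}]\label{known}
There is no nonzero homogeneous $p$-harmonic polynomial of degree $m\ge2$ in $\mathbb{R}^n$ if $n=2$, or if $m\in\{2,3,4\}$.
\end{theorem}

Our main theorem uses only the case $n=2$. The cases $m=3,4$ are needed only in dimensions $n\ge5$. We also record two standard reductions.

\begin{lemma}\label{red}
Let $P$ be a $p$-harmonic polynomial of degree $m\ge2$ in $\mathbb{R}^n$.
\begin{itemize}
\item[(a)] The homogeneous part of $P$ of degree $m$ is $p$-harmonic.
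\item[(b)] If $n=3$ and $P$ is homogeneous, then $Q>0$ on $\mathbb{R}^3\setminus\{0\}$.
\end{itemize}
\end{lemma}

\begin{proof}
The polynomial in (a) is the limit in $C^1_{\rm loc}$ of $R^{-m}P(RX)$ as $R\to\infty$.

For (b), suppose $DP(X_0)=0$ at a real point $X_0\ne0$. Then $P(X_0)=0$ by Euler's identity. Hence the lowest nonzero homogeneous part $P_0$ of $P(X_0+X)$ has degree $j\ge2$. It is $p$-harmonic, being the limit in $C^1_{\rm loc}$ of $r^{-j}P(X_0+rX)$ as $r\to0$. The terms of degree $j-1$ in
$$
 (X_0+X)\cdot DP(X_0+X)=mP(X_0+X)
$$
give $X_0\cdot DP_0=0$. Thus $P_0$ depends on only two orthogonal coordinates, contrary to Theorem \ref{known}.
\end{proof}

We shall use two facts from algebra.
\begin{itemize}
\item[(A1)] An irreducible curve in the complex projective plane that is not a line is the dual of its dual curve, \cite[Chapter 1, Theorem 1.1]{GKZ}.
\item[(A2)] Let $F_1,\dots,F_n$ be nonconstant homogeneous polynomials on $\mathbb{C}^n$ whose only common zero is the origin. Then they form a regular sequence, in any order. In particular, if polynomials $W_j$ satisfy $\sum W_jF_j=0$, then each $W_j$ belongs to the ideal $(F_1,\dots,F_n)$, \cite[Sections 16 and 17]{Mat}.
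\end{itemize}

\section{Main results and consequences}\label{sec main}

We begin with the main theorem.

\begin{theorem}\label{main}
Let $1<p<\infty$, $p\ne2$. Every $p$-harmonic polynomial in $\mathbb{R}^3$ is affine.
\end{theorem}

In arbitrary dimension we prove the following.

\begin{theorem}\label{high}
Let $1<p<\infty$, $p\ne2$, and suppose $P$ is a $p$-harmonic polynomial of degree $m\ge2$ in $\mathbb{R}^n$.
\begin{itemize}
\item[(i)] If $p>2$, then $m\le n-2$. Consequently, for $p>2$ and $n\le6$, every $p$-harmonic polynomial in $\mathbb{R}^n$ is affine.
\item[(ii)] The homogeneous part of $P$ of degree $m$ has a critical point in $\mathbb{C}^n\setminus\{0\}$.
\end{itemize}
\end{theorem}

Thus a homogeneous $p$-harmonic polynomial of degree $m\ge2$, if one exists, defines a singular complex projective hypersurface. Moreover, either $p<2$ and $n\ge4$, or $2<p<n$ and $5\le m\le n-2$. The bound $p<n$ is from \cite{MS}. We do not decide whether any such polynomial exists.

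The theorems give a flatness property at singular points. It requires no modulus of continuity of the coefficient.

\begin{corollary}\label{flat}
Assume that $n=3$ and $p\ne2$, or that $n\le6$ and $p>2$. Let $\varsigma$ be positive and continuous in $\Omega$, and let $u$ solve \eqref{var}. Suppose that, at a point $X_0\in\Omega$,
$$
 u(X)=T(X-X_0)+{\rm o}\left(|X-X_0|^k\right),
$$
where $k\ge2$ is an integer and $T$ is a polynomial of degree at most $k$ with $DT(0)=0$. Then $T$ is constant.
\end{corollary}

For $p$-harmonic functions, this determines exactly where analyticity fails.

\begin{corollary}\label{analytic}
Let $n$ and $p$ be as in Corollary \ref{flat}, and let $u$ be $p$-harmonic in a domain $\Omega\subset\mathbb{R}^n$. The set of points at which $u$ is not real analytic is exactly $\Omega\cap\partial\S(u)$. In particular, a nonconstant real analytic $p$-harmonic function has no critical points.
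\end{corollary}

The boundary of $\S(u)$ appears here because it is not known whether $\S(u)$ can have interior points when $u$ is nonconstant.

\section{A degree bound in the degenerate range}\label{sec deg}

In this Section we prove Theorem \ref{high}(i). All integrals are over the unit sphere of $\mathbb{R}^n$. On the sphere, a real homogeneous polynomial $h$ of degree $j$ is a sum of spherical harmonics of degree at most $j$. Therefore
\begin{equation}\label{bern}
 \int h\,\Delta h=j(2j+n-2)\int h^2-\int|Dh|^2\ \ge\ 0 .
\end{equation}
We show that, in high degree, the normalized infinity Laplacian has the same positivity.

\begin{proposition}\label{pos}
Let $P$ be any nonzero real homogeneous polynomial of degree $m\ge2$. Set $N:=(D^2P\,DP)\cdot DP/|DP|^2$, which is defined almost everywhere and bounded on the sphere. Then
\begin{equation}\label{pos eq}
 \int P\,N\ \ge\ \frac14\Big[3m(m-1)-(n-2)(2m+n-2)\Big]\int P^2 .
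\end{equation}
\end{proposition}

\begin{proof}
Put $a:=m-1$. At a point $X$ of the sphere, write
$$
 DP=\rho X+Y,\qquad \rho=mP,\qquad Y\cdot X=0 .
$$
Let $B$ be the restriction of the quadratic form $D^2P$ to $X^\perp$. Since $D^2P\,X=a\,DP$, the Frobenius norms satisfy
$$
 |D^2P|^2=|B|^2+2a^2|Y|^2+a^2\rho^2=|B|^2+2a^2|DP|^2-a^2\rho^2 .
$$
Applying \eqref{bern} to each $\partial_jP$ gives $\int|D^2P|^2\le a(2a+n-2)\int|DP|^2$. Hence
\begin{equation}\label{B}
 \int|B|^2\le a(n-2)\int|DP|^2+a^2\int\rho^2 .
\end{equation}
We also have
$$
 (D^2P\,DP)\cdot DP=a\rho^3+2a\rho|Y|^2+BY\cdot Y .
$$
With $\theta:=|Y|^2/|DP|^2\in[0,1]$, it follows that
$$
 \rho N\ \ge\ a\rho^2(1+\theta)-\theta|\rho||B|
 \ \ge\ a\rho^2(1+\theta-\theta^2)-\frac{|B|^2}{4a}
 \ \ge\ a\rho^2-\frac{|B|^2}{4a}.
$$
We integrate and use \eqref{B}:
$$
 m\int PN\ \ge\ \frac{3a}{4}\,m^2\int P^2-\frac{n-2}{4}\int|DP|^2 .
$$
Finally, $\int|DP|^2\le m(2m+n-2)\int P^2$ by \eqref{bern}. This proves \eqref{pos eq}.
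\end{proof}

\begin{proof}[Proof of Theorem \ref{high}(i)]
By Lemma \ref{red}(a), we may assume that $P$ is homogeneous. Suppose $n-2\le m-1$. Then the bracket in \eqref{pos eq} is at least
$$
 3m(m-1)-(m-1)(3m-1)=m-1>0 .
$$
By \eqref{id} and $p>2$, we get $\int P\Delta P=-(p-2)\int PN<0$, which contradicts \eqref{bern}. Thus $m\le n-2$. If $n\le6$, this leaves only $m\le4$, which is excluded by Theorem \ref{known}.
\end{proof}

\section{The complex null set of the gradient}\label{sec null}

We now exploit identity \eqref{darboux} on $\mathbb{C}^n$. We first complete the proof of Theorem \ref{high}.

\begin{proof}[Proof of Theorem \ref{high}(ii)]
By Lemma \ref{red}(a) and Theorem \ref{known}, we may assume that $P$ is homogeneous and $m\ge3$. Suppose that $DP$ vanishes in $\mathbb{C}^n$ only at the origin.

We claim that the same is true of $DQ$. Let $DQ(Z_0)=0$, so that $Q(Z_0)=0$ by Euler's identity. For small complex $t$, solve $\dot Z=DP(Z)$ with $Z(0)=Z_0$. By \eqref{darboux} and its gradient, along this trajectory
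$$
 \frac{d}{dt}Q=gQ,\qquad \frac{d}{dt}DQ=(g\,{\rm Id}-D^2P)\,DQ+Q\,Dg .
$$
This system is linear in $(Q,DQ)$, so $DQ(Z(t))\equiv0$. Hence $\ddot Z=\frac12DQ(Z)=0$. With $\xi:=DP(Z_0)$, we obtain
$$
 DP(Z_0+t\xi)=\xi .
$$
The coefficient of $t^{m-1}$ gives $DP(\xi)=0$. By our assumption $\xi=0$, and then also $Z_0=0$. The claim is proved.

By \eqref{darboux} and Euler's identity, the field $W:=2(m-1)DP-gX$ satisfies $W\cdot DQ=0$. By the claim and (A2), its components lie in the ideal generated by the $\partial_jQ$. These generators are homogeneous of degree $2m-3$, while $W$ has degree at most $m-1<2m-3$. Therefore $W=0$, and $DP$ vanishes wherever $g$ does. But $g$ is zero or homogeneous of degree $m-2\ge1$ in at least two variables. It thus has a zero in $\mathbb{C}^n\setminus\{0\}$, a contradiction.
\end{proof}

From here until the end of the proof of Theorem \ref{main} we argue by contradiction. By Lemma \ref{red}, we may assume that
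\begin{equation}\label{stand}
\begin{array}{c}
 n=3,\quad P\text{ is $p$-harmonic and homogeneous of degree } m\ge2,\\[2pt]
 \text{and } Q>0\text{ on }\mathbb{R}^3\setminus\{0\}.
\end{array}
\end{equation}
All factorizations are taken over $\mathbb{C}$. Recall that factors of homogeneous polynomials are homogeneous, and that $\zeta$ is irreducible in three variables.

\begin{lemma}\label{factor}
Under \eqref{stand}, $Q$ has an irreducible factor $q$ that divides neither $P$ nor $\zeta$. Moreover, $q$ divides $DP\cdot Dq$.
\end{lemma}

\begin{proof}
A complex linear form has a zero in $\mathbb{R}^3\setminus\{0\}$. Hence $Q$ has no linear factor.

Let $h$ be an irreducible factor of $P$, and write $P=h^kw$ with $h\nmid w$. Then
\begin{equation}\label{order}
 Q=h^{2k-2}\left(k^2w^2\,Dh\cdot Dh+2khw\,Dh\cdot Dw+h^2\,Dw\cdot Dw\right).
\end{equation}
If $h\nmid Dh\cdot Dh$, then $h$ has multiplicity exactly $2k-2$ in $Q$.

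Suppose instead that $h\mid Dh\cdot Dh$. Then $h\mid Q$ by \eqref{order}, so $h$ is not linear. The dual curve of $\{h=0\}$ lies in the conic $\{\eta\cdot\eta=0\}$, and hence equals it. By (A1), $h$ is a constant multiple of $\zeta$. For $h=\zeta$ and $l:=\deg w$, identity \eqref{order} becomes
$$
 Q=\zeta^{2k-1}\left(4k(k+l)w^2+\zeta\,Dw\cdot Dw\right).
$$
So in this case the multiplicity is exactly $2k-1$.

Assume now that every irreducible factor of $Q$ divides $P$. Let $d$ be the sum of the degrees of the distinct irreducible factors of $P$. Counting degrees with the multiplicities just found, we get
$$
 2m-2=\deg Q=\begin{cases}2m-2d&\text{if }\zeta\nmid P,\\ 2m-2d+2&\text{if }\zeta\mid P.\end{cases}
$$
In the first case $d=1$, so $Q$ has a linear factor, which is impossible. In the second case $d=2$, so $P=c|X|^m$ on $\mathbb{R}^3$ with $c\neq0$. This function is not $p$-harmonic, since $|DP|^{p-2}DP$ has nonzero flux through the unit sphere. Hence some irreducible factor $q$ of $Q$ does not divide $P$.

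Write $Q=q^jR$ with $q\nmid R$. By \eqref{darboux},
$$
 jR\,DP\cdot Dq=q\,(gR-DP\cdot DR),
$$
so $q\mid DP\cdot Dq$. Finally, $q$ is not a constant multiple of $\zeta$, because $DP\cdot D\zeta=2mP$ and $q\nmid P$.
\end{proof}

\section{A moving frame and a blow-up argument}\label{sec frame}

Let $q$ be given by Lemma \ref{factor}. There is a point of $\mathbb{C}^3$ at which $q=0$ and $P\zeta\ne0$. By homogeneity, we may assume that $\zeta=1$ there. Let $\Gamma$ be an irreducible component, through this point, of the algebraic curve $\{q=0,\ \zeta=1\}$. Let $\Sigma$ be the compact Riemann surface obtained by normalizing the projective closure of $\Gamma$, and let $\mathbb{K}$ be its field of meromorphic functions. Then
$$
 f:=P|_\Gamma
$$
is a nonzero element of $\mathbb{K}$.

Consider the polynomial vector field $Y:=DP-mPX$. By Lemma \ref{factor} and Euler's identity, $Y\cdot Dq$ is a multiple of $q$. Also, $Y\cdot D\zeta=-2mP(\zeta-1)$. The local flow of $Y$ therefore preserves $\{q=0,\ \zeta=1\}$. So $Y$ is tangent to $\Gamma$ and induces a meromorphic vector field on $\Sigma$. Since $Q=0$ and $\zeta=1$ on $\Gamma$, we have there
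\begin{equation}\label{Y}
 Y\cdot X=0,\qquad Y\cdot Y=Y\cdot DP=-m^2f^2 .
\end{equation}
Let $\delta$ be the derivation of $\mathbb{K}$ given by the vector field $Y/(imf)$. It represents differentiation with respect to complex arc length. By \eqref{Y},
\begin{equation}\label{exp}
 \delta f=imf .
\end{equation}

In particular $f$ is not constant, so it has a zero $\omega$ on the compact surface $\Sigma$. For $h\in\mathbb{K}$, let $\ord h$ be the order of $h$ at $\omega$. It is negative at a pole, and $\ord 0=+\infty$. The order of a vector is the least order of its components. Choose a local coordinate $\tau$ at $\omega$ such that $f=\tau^\ell$, with $\ell\ge1$. Then \eqref{exp} gives
$$
 \delta=\frac{im}{\ell}\,\tau\frac{d}{d\tau}.
$$
Consequently, for scalars and for vectors,
\begin{equation}\label{mono}
 \ord\delta h\ge\ord h,\quad\text{with equality if }\ord h<0 .
\end{equation}

We define three vectors in $\mathbb{K}^3$ by
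$$
 e_1:=X|_\Gamma,\qquad e_2:=\delta e_1=\frac{Y}{imf},\qquad e_3:=e_1\times e_2 .
$$
By \eqref{Y} they are orthonormal for the bilinear product, and
\begin{equation}\label{grad}
 DP(e_1)=mf\,(e_1+ie_2).
\end{equation}
Differentiating the orthonormality relations gives the Frenet equations
\begin{equation}\label{frenet}
 \delta e_1=e_2,\qquad \delta e_2=-e_1+\kappa e_3,\qquad \delta e_3=-\kappa e_2 ,
\end{equation}
for some $\kappa\in\mathbb{K}$. The frame may have a pole at $\omega$, but the curvature $\kappa$ cannot.

\begin{lemma}\label{curv}
We have $\ord\kappa\ge0$.
\end{lemma}

\begin{proof}
Let $w_\pm:=e_2\pm ie_3$. These vectors are nonzero, and \eqref{frenet} gives
$$
 e_1=-\delta w_\pm\mp i\kappa w_\pm .
$$
Suppose $\ord\kappa<0$. By \eqref{mono}, the last term has strictly lower order than $\delta w_\pm$. So, for both signs,
$$
 \ord e_1=\ord\kappa+\ord w_\pm<\ord w_\pm .
$$
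Since $2e_2=w_++w_-$, we get $\ord e_1<\ord e_2$. Moreover $\ord e_2\le0$, because $e_2\cdot e_2=1$. Thus $e_1$ has a pole at $\omega$. The equality case of \eqref{mono} now gives $\ord e_2=\ord\delta e_1=\ord e_1$, a contradiction.
\end{proof}

We next write $P$ in the moving frame and normalize it. With indeterminates $s,y,t$, set
\begin{equation}\label{U}
 U(s,y,t):=\frac1f\,P(se_1+ye_2+te_3)=\sum_{a=0}^m y^a\,U_a(s,t).
\end{equation}
This is a polynomial with coefficients in $\mathbb{K}$. Since the frame is orthonormal, $U$ satisfies identity \eqref{id} in the variables $(s,y,t)$. By \eqref{grad}, we have $DP(e_1)\cdot e_3=0$, and so
\begin{equation}\label{U0}
 U_0=s^m+\sum_{b=2}^m c_b\,s^{m-b}t^b,\qquad c_b\in\mathbb{K}.
\end{equation}
Let $\delta$ act on polynomials through their coefficients. Applying it to $fU$, and using \eqref{exp} and \eqref{frenet}, we find
$$
 (\delta+im)U=(s-\kappa t)\,\partial_yU-y\,(\partial_s-\kappa\partial_t)U .
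$$
With $U_{-1}:=0$, the coefficient of $y^a$ in this identity reads
\begin{equation}\label{rec}
 (a+1)(s-\kappa t)\,U_{a+1}=(\delta+im)U_a+(\partial_s-\kappa\partial_t)U_{a-1},\qquad 0\le a<m.
\end{equation}

To measure the size of a polynomial at the scale $t\sim\tau^r$, where $r\ge0$, we put
$$
 v_r\Big(\sum_{j,b}c_{jb}\,s^jt^b\Big):=\min_{j,b}\,\left(\ord c_{jb}+rb\right).
$$
This is the Gauss valuation on $\mathbb{K}[s,t]$. It satisfies
$$
 v_r(FG)=v_r(F)+v_r(G),\qquad v_r(F+G)\ge\min\{v_r(F),v_r(G)\}.
$$
The definition, \eqref{mono} and Lemma \ref{curv} also give
\begin{equation}\label{rules}
\begin{array}{ll}
 v_r(\delta F)\ge v_r(F), & v_r(\partial_sF)\ge v_r(F),\\[2pt]
 v_r(\partial_tF)\ge v_r(F)-r,\quad & v_r(s-\kappa t)=0 .
\end{array}
\end{equation}

\begin{lemma}\label{key}
No coefficient of $U$ has a pole at $\omega$.
\end{lemma}

\begin{proof}
We first treat $U_0$. Suppose that some $c_b$ in \eqref{U0} has a pole, and set
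$$
 r:=\max_{2\le b\le m}\frac{-\ord c_b}{b}>0 .
$$
Then $\ord c_b+rb\ge0$ for all $b$, with equality for some $b\ge2$. Hence
\begin{equation}\label{exact}
 v_r(U_0)=0,\qquad v_r(\partial_tU_0)=-r,\qquad v_r(\partial_t^2U_0)=-2r .
\end{equation}
From \eqref{rec} with $a=0$ and $a=1$, together with \eqref{rules} and Lemma \ref{curv}, we get
$$
 v_r(U_1)\ge0,\qquad v_r(U_2)\ge-r .
$$

We evaluate identity \eqref{id} for $U$ on $\{y=0\}$. The first derivatives of $U$ there are
$$
 \partial_sU_0,\qquad U_1,\qquad \partial_tU_0 ,
$$
and the first two have $v_r\ge0$. The second derivatives other than $\partial_t^2U_0$ are
$$
 \partial_s^2U_0,\qquad \partial_s\partial_tU_0,\qquad \partial_sU_1,\qquad \partial_tU_1,\qquad 2U_2 ,
$$
and they all have $v_r\ge-r$. Each term of \eqref{id} is a product of two first derivatives and one second derivative. The identity therefore takes the form
$$
 (p-1)\,(\partial_tU_0)^2\,\partial_t^2U_0+E=0,\qquad v_r(E)\ge-3r .
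$$
By \eqref{exact} and $p\ne1$, the first term has valuation exactly $-4r$. Since $r>0$, this is a contradiction. We conclude that $v_0(U_0)\ge0$.

Now use \eqref{rules} with $r=0$. By \eqref{rec}, Lemma \ref{curv} and induction on $a$, we obtain $v_0(U_a)\ge0$ for every $a$. This is the assertion.
\end{proof}

\section{Conclusion of the proofs}\label{sec end}

\begin{proof}[Proof of Theorem \ref{main}]
If the theorem fails, we are in the situation \eqref{stand}. For a homogeneous polynomial $F$ of degree $m$ in three variables, set
$$
 I(F):=\sum_{j_1,\dots,j_m=1}^3\left(\partial_{j_1}\cdots\partial_{j_m}F\right)^2 .
$$
This is a quadratic form in the coefficients of $F$. By the chain rule, it is unchanged under any linear substitution whose matrix $O$ satisfies $OO^T={\rm Id}$. This applies to the matrix with columns $e_1,e_2,e_3$. Thus \eqref{U} gives
$$
 I(U)=\frac{I(P)}{f^2}\quad\text{in }\mathbb{K}.
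$$
By Lemma \ref{key}, the left-hand side has no pole at $\omega$. On the other hand, $I(P)$ is a positive number, because $P$ is real and nonzero. Since $f(\omega)=0$, the right-hand side has a pole at $\omega$. This contradiction proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{flat}]
Suppose $T$ is not constant. Let $P$ be the lowest nonzero homogeneous part of $T-T(0)$. Its degree $m$ satisfies $2\le m\le k$. As $r\to0$,
$$
 u_r(X):=\frac{u(X_0+rX)-u(X_0)}{r^m}\to P(X),\qquad
 \varsigma_r(X):=\varsigma(X_0+rX)\to\varsigma(X_0),
$$
locally uniformly in $\mathbb{R}^n$. Write $A(\xi):=|\xi|^{p-2}\xi$, so that $\div(\varsigma_rA(Du_r))=0$. By the Caccioppoli inequality, $Du_r$ is locally bounded in $L^p$. Hence it converges weakly to $DP$.

Let $0\le\eta\in C^\infty_c(\mathbb{R}^n)$. Testing the equation with $\eta(u_r-P)$ gives
\begin{align*}
 &\int\eta\,\varsigma_r\left(A(Du_r)-A(DP)\right)\cdot(Du_r-DP)\,dX\\
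 &\qquad=-\int\varsigma_r\,(u_r-P)\,A(Du_r)\cdot D\eta\,dX
 -\int\eta\,\varsigma_r\,A(DP)\cdot(Du_r-DP)\,dX .
\end{align*}
Both terms on the right tend to zero. By the strict monotonicity of $A$, a subsequence of $Du_r$ converges to $DP$ almost everywhere. Along it, $A(Du_r)$ converges to $A(DP)$ weakly in $L^{p/(p-1)}_{\rm loc}$. Therefore $P$ is $p$-harmonic, contrary to Theorem \ref{main} or Theorem \ref{high}(i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{analytic}]
The function $u$ is real analytic outside $\S(u)$, and it is locally constant in the interior of $\S(u)$. Conversely, suppose that $u$ is real analytic near a point $X_0\in\S(u)$. By Corollary \ref{flat}, all its Taylor polynomials at $X_0$ are constant. Hence $u$ is constant near $X_0$, and $X_0$ is an interior point of $\S(u)$. If $u$ is real analytic in the whole domain, it is then constant.
\end{proof}

\end{document}
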